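\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Hbar}{{\overline{H}}}
\newcommand{\Htil}{{\widetilde{H}}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
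\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Equivariant models over arbitrary fields]
{Equivariant models of spherical homogeneous spaces over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $H$ be a spherical subgroup scheme of $G$. Suppose that $H$ is smooth or that $p\ge5$. We prove that a conjugate of $H$ is defined over the prime field. For every subfield $k_0$ of $k$, perfect or not, and every $k_0$-model $G_0$ of $G$, we show that $G/H$ has a $G_0$-equivariant $k_0$-model if and only if the diagram automorphisms attached to $G_0$ preserve the conjugacy class of $H$ and a class in flat cohomology, the image of the Tits class, vanishes. For non-smooth $H$ both assertions fail in characteristics $2$ and $3$.
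\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$. Let $H\subset G$ be a \emph{spherical} subgroup scheme, so that a Borel subgroup has a dense orbit in $Y=G/H$. Fix a subfield $k_0\subset k$ and a $k_0$-model $G_0$ of $G$. A \emph{$G_0$-equivariant $k_0$-model} of $Y$ is a $G_0$-variety whose base change to $k$ is $G$-isomorphic to $Y$. We study the existence of such models.

In characteristic $0$ the answer is known. Extending work of Akhiezer and Cupit-Foutou \cite{ACF}, \cite{Ak} over the real numbers, Borovoi \cite[Theorem 0.2]{Bo} proved that a model exists when $G_0$ is an inner form of a split group and $H$ is spherically closed. Borovoi and Gagliardi \cite{BG} then found a necessary and sufficient condition for all $G_0$ and $H$. Both articles rest on Losev's uniqueness theorem \cite{Lo}, a theorem in characteristic $0$. In positive characteristic, Huruguen \cite{Hu} and Wedhorn \cite{Wed} described the embeddings of a \emph{given} model of $Y$, and Brion, Maccan, and Srimathy \cite{BMS} recently settled the existence problem for complete $Y$.

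From now on $k$ has characteristic $p>0$. We make no assumption on $k_0$: it may be imperfect, and $k$ need not be algebraic over it. Our only hypothesis is
\begin{equation}\tag{$*$}
H\text{ is smooth,}\quad\text{or}\quad p\ge5.
\end{equation}

Fix a pinning of $G$; it defines a split $\Fp$-model of $G$. Let $k_s$ be the separable closure of $k_0$ in $k$, and put $\Gamma=\mathrm{Gal}(k_s/k_0)$. The $*$-action of $G_0$ assigns to each $\gamma\in\Gamma$ a $k$-automorphism $\theta_\gamma$ of $G$ preserving the pinning. These automorphisms form a finite group, which is trivial exactly when $G_0$ is an inner form.

Let $\sN_G(H)$ be the scheme-theoretic normalizer. The group scheme $A=\sN_G(H)/H$ of equivariant automorphisms of $Y$ need not be smooth or commutative. Its largest diagonalizable quotient $\Abar$ has character group $\sX(H)/\sX(\sN_G(H))$, where $\sX(H)$ is the weight lattice of $G/H$; see \ref{ss:inv}. If all $\theta_\gamma$ preserve the conjugacy class of $H$, then $\Gamma$ acts on this character group, and we obtain a $k_0$-model $\Abar_0$ of $\Abar$ with a homomorphism $Z(G_0)\to\Abar_0$. Let $t(G_0)\in H^2(k_0,Z(G_0))$ be the Tits class in flat cohomology; see \ref{ss:Tits}.

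\begin{theorem}\label{t:main}
Assume $(*)$. Then $Y=G/H$ admits a $G_0$-equivariant $k_0$-model if and only if
\begin{enumerate}
\item[\rm(i)] $\theta_\gamma(H)$ is conjugate to $H$ for all $\gamma\in\Gamma$, and
\item[\rm(ii)] the image of $t(G_0)$ in $H^2(k_0,\Abar_0)$ is trivial.
\end{enumerate}
\end{theorem}

In characteristic $0$ this is, in view of Losev's theorem, the criterion of \cite{BG}. Thus for smooth $H$ the criterion holds over every field. In particular, Borovoi's theorem extends as follows.

\begin{corollary}\label{c:inner}
Assume $(*)$. If $G_0$ is an inner form and $H$ contains the scheme-theoretic center of $G$, then $Y$ admits a $G_0$-equivariant $k_0$-model. This applies when $H$ is spherically closed, in the sense that the group scheme $A$ acts faithfully on the set of colors.
\end{corollary}

Over an imperfect field it is not enough to know that $A(k)=1$; see Example \ref{ex:imperfect}.

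Condition (i) involves no automorphism of the field $k$. The reason is the next theorem.

\begin{theorem}\label{t:prime}
Assume $(*)$. Then $H$ is conjugate to a subgroup scheme defined over $\Fp$.
\end{theorem}

For quasi-split groups we obtain a model with a rational point.

\begin{theorem}\label{t:qs}
Assume $(*)$ and condition {\rm(i)} of Theorem \ref{t:main}. If $G_0$ is quasi-split, then $H$ is conjugate to a $k_0$-subgroup scheme of $G_0$.
\end{theorem}

The bound in $(*)$ cannot be lowered.

\begin{theorem}\label{t:sharp}
Let $G=(\SL_2)^4$ if $p=2$, and $G=\SL_3$ if $p=3$. There are pairwise non-conjugate spherical subgroup schemes $H_c\subset G$, $c\in k\smallsetminus\{0,1\}$, containing the center of $G$, such that for $c\notin\Fp$ the variety $G/H_c$ has no equivariant model for the split group over $\Fp$. Hence Theorems \ref{t:main}, \ref{t:prime}, \ref{t:qs} and Corollary \ref{c:inner} fail without $(*)$.
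\end{theorem}

\begin{remark}
We use Knop's structure theory in positive characteristic \cite{K1}--\cite{K5}, the classification of reductive spherical subgroups by Knop and R\"ohrle \cite{KR1}, \cite{KR2}, and Wenzel's classification of parabolic subgroup schemes \cite{Wen}. The passage from quasi-split groups to their inner forms follows \cite{BG}. Induction through overgroups was used by Losev \cite{Lo}. In place of his theorem we prove a linear independence statement for first cohomology groups, Theorem \ref{t:H1}; for solvable subgroups in characteristic $0$ it is close to Avdeev's results on active roots \cite{Av}. Contraction to a horospherical subgroup, used in Section \ref{s:schemes}, is a classical device. Horospherical subgroup schemes are studied by Maccan and Terpereau \cite{MT}; we do not use their results.
\end{remark}

The article is organized as follows. Sections \ref{s:inv} and \ref{s:modules} contain preliminaries. In Section \ref{s:H1} we prove Theorem \ref{t:H1}. In Section \ref{s:schemes} we recover a spherical subgroup scheme from its reduced identity component and discrete data. Theorems \ref{t:prime} and \ref{t:qs} are proved in Sections \ref{s:prime} and \ref{s:qs}, and Theorems \ref{t:main} and \ref{t:sharp} in Section \ref{s:general}.

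\medskip\noindent
\emph{Notation and assumptions.}
A \emph{group} or \emph{subgroup} is linear and smooth; otherwise we say \emph{group scheme}. We write $H^\circ$ for the \emph{reduced} identity component and $R_uH$ for the unipotent radical. The pinning gives $T\subset B=TU$, the opposite group $B^-=TU^-$, root subgroups $U_\beta$, and the set $S$ of simple roots. For $I\subset S$, the standard parabolic subgroup is $P_I\supset B$, and $L_I=P_I/R_uP_I$. The letter $q$ denotes a power of $p$.

\section{Spherical homogeneous spaces and their combinatorial invariants}\label{s:inv}

\begin{subsec}\label{ss:inv}
Let $H$ be a spherical subgroup scheme. The lattice $\sX(H)$ consists of the weights of the $B$-eigenfunctions in $k(G/H)$. The \emph{colors} are the $B$-stable prime divisors of $G/H$. The stabilizer of the open $B$-orbit is a parabolic subgroup $P_{S^p}$, where $S^p=S^p(H)\subset S$ is orthogonal to $\sX(H)$. We call the roots in $S^p$ \emph{black} and the other simple roots \emph{white}. Let $\Sigma(H)\subset\sX(H)_\Q$ be the set of spherical roots \cite{K5}, taken up to positive factors. Each $\sigma\in\Sigma(H)$ is a nonnegative combination of simple roots, with support denoted by $|\sigma|$.

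We say that $H$ is in \emph{general position} if $BH$ is open in $G$. Then $\sX(H)$ is the group of characters of $B$ trivial on $H\cap B$. The normalizer lies in $BH$, so
\[\sN_G(H)=(\sN_G(H)\cap B)\cdot H.\]
Hence the projection $B\to T$ induces a homomorphism $\kappa$ from $A$ to the torus with character group $\sX(H)$. Its kernel $A_u=(\sN_G(H)\cap U)/(H\cap U)$ is unipotent, and its image is $\Abar$.
\end{subsec}

\begin{subsec}\label{ss:facts}
We list the results of Knop that we need. Here $H$ is smooth and in general position.
\begin{enumerate}
\item[(K1)] A spherical variety has finitely many $B$-orbits \cite{K3}. Hence the centralizer in $B$ of a subtorus $T'\subset T$ has finitely many orbits on the $T'$-fixed points.

\item[(K2)] Put $N=\sN_G(H)^\circ$. Then $N/H^\circ$ is a torus and $\sX(N)_\Q=\Q\Sigma(H)$; see \cite[Theorem 6.1]{K1}. All groups between $H^\circ$ and $N$ have the same $\Sigma$ and $S^p$. It follows that $A_u(k)$ is finite, that $A^\circ$ is central in $A(k)$, and that $N$ is parabolic if $\Sigma(H)=\varnothing$.

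\item[(K3)] The group $L_H=(H\cap P_{S^p})^\circ$ maps to $L_{S^p}$ with finite kernel, and the image contains the derived group; see \cite[Satz 2.10]{K2} and \cite[Theorem 4.1]{KR1}. So $L_H$ is reductive, with Borel subgroup $B_H=(H\cap B)^\circ$.

\item[(K4)] For $I\supset S^p$, let $H[I]$ be the image of $(H\cap P_I)^\circ$ in $L_I$. It is a spherical subgroup with the same black roots, and $\Sigma(H[I])=\Sigma(H)\cap\Q I$; see \cite[Section 4]{K4}. If $R_uQ\subset H\subset Q$ with $Q$ conjugate to the opposite of some $P_J$, then $\Sigma(H)\subset\Q J$; see \cite[Lemma 2.1]{K5}.

\item[(K5)] The table of spherical varieties of rank one \cite[Sections 2 and 7]{K5} gives the following for $\sigma\in\Sigma(H)$.
\begin{enumerate}
\item[(a)] $|\sigma|$ has at most two white vertices. If $|\sigma|$ is disconnected, then $\sigma=\beta+q\beta'$ with $\beta,\beta'\in S$, and $q\beta^\vee=\beta'^\vee$ on $\sX(H)$; see \cite[(5.2)]{K4}.
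\item[(b)] Suppose that $|\sigma|$ has $n\ge3$ vertices, among them a white vertex with no black neighbor. Then $|\sigma|$ has type $\mathsf B_n$ or $\mathsf C_n$, this vertex is $\alpha_1$, and the white vertices are $\alpha_1,\alpha_2$.
\item[(c)] Suppose that $\Sigma(H)=\{\sigma\}$ and that all vertices outside $|\sigma|$ are black. If $|\sigma|$ has only one white vertex or has type $\mathsf A_2$, then $H^\circ$ is reductive.
\end{enumerate}
\end{enumerate}
In \cite{K4} the first part of (K4) is stated for the source of a cocharacter $\lambda$ with centralizer $L_I$ in a complete toroidal embedding. If $-\lambda$ spans a cone of the fan, the open orbit of the source is a finite quotient of $L_I/H[I]\lambda(\G_m)$, which gives our formulation.
\end{subsec}

\section{Spherical modules}\label{s:modules}

\begin{subsec}
Let $M$ be a connected reductive group with a Borel pair $T_M\subset B_M$. We call an $M$-variety spherical if $B_M$ has a dense orbit in it; for a module, no scalars are added. If $c$ is a $1$-cocycle of a group with values in a module $V$, then $V_c$ denotes $V$ with the affine action $v\mapsto hv+c(h)$.
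\end{subsec}

\begin{lemma}\label{l:deg}
If the $M$-variety $V_c$ is spherical, then so are $V$ and $V^*$.
\end{lemma}

\begin{proof}
Consider a family of actions on an affine space, parametrized by $t\in\mathbb A^1$, whose members with $t\ne0$ are isomorphic. If the special member is spherical, then so are the others, by semicontinuity. If it is not, it carries two non-proportional $B_M$-eigenfunctions of equal weight. Powers of them extend to eigenfunctions on the total space \cite[Lemma 3.2]{KR1}, so the other members are not spherical either.

Apply this to the family $V_{tc}$ and to the degenerations of $V$ and $V^*$ to their semisimplifications. These two semisimplifications differ by a Chevalley involution of $M$.
\end{proof}

For a line $l$ in $\mathsf X^*(T_M)_\Q$, let $V_l$ be the sum of the weight spaces with weights in $l$.

\begin{lemma}\label{l:weights}
Let $V$ be a spherical $M$-module.
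\begin{enumerate}
\item[\rm(i)] Zero is not a weight. If $l$ contains no root, then $\dim V_l\le1$. If $l$ contains a root, then $V_l$ is zero or a two-dimensional simple module for the corresponding $\SL_2$.
\item[\rm(ii)] Every simple factor of $M$ of rank $\ge2$ has a root $\beta$ with $V_{\Q\beta}=0$.
\item[\rm(iii)] If $V$ is simple and $H^1(M,V)\ne0$, then $p=2$, $V$ is self-dual, and $\dim H^1(M,V)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subtorus $T'\subset T_M$, (K1) gives $\dim V^{T'}\le\dim Z_{B_M}(T')/T'$. Taking $T'$ of codimension $0$ and $1$ gives (i). Suppose that (ii) fails for a factor of rank $r\ge2$ with $n$ positive roots. Taking for $T'$ the connected kernel of these roots gives $2n\le n+r$, which is false.

For (iii), the K\"unneth formula shows that $M$ acts through one simple factor. Every class has a unique cocycle $c$ vanishing on $T_M$. Then $0$ is the only $T_M$-fixed point of $V_c$, so $c$ vanishes on the normalizer of $T_M$. Hence $c$ is determined by its restrictions to the groups $\SL_2$ of one root $\beta$ of each length. Such a restriction has values in $V_{\Q\beta}$, which is zero or a Frobenius twist of $k^2$. The group $H^1(\SL_2,V_{\Q\beta})$ vanishes for odd $p$, since the center acts nontrivially, and has dimension $\le1$ for $p=2$ by \cite[II.2.14]{J}. By (ii), exactly one root length contributes, and the factor has type $\mathsf A_1$ or is not simply laced. So $-1$ lies in its Weyl group, and $V$ is self-dual.
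\end{proof}

\begin{lemma}\label{l:selfdual}
Let $V$ be a spherical $M$-module with an invariant nondegenerate bilinear form. Then all weights of $V$ are multiples of roots, and $V=\bigoplus V_j$ with self-dual simple modules $V_j$ on which $M$ acts through distinct simple factors. The group $M$ is transitive on each $\PP(V_j)$. A unipotent group of isometries of $V$ normalized by $M$ is trivial.
\end{lemma}

\begin{proof}
With each weight $\nu$ also $-\nu$ is a weight. By Lemma \ref{l:weights}(i), the line $\Q\nu$ contains a root and $V_{\Q\nu}=V_\nu\oplus V_{-\nu}$ is a simple $\SL_2$-module. So the highest weights $\lambda_j$ of the composition factors are multiples of distinct dominant roots, and these factors are self-dual. By Lemma \ref{l:weights}(ii) the roots belong to distinct simple factors of $M$. Sorting the weight spaces by simple factors gives the decomposition.

The weight lines of $\lambda_j$ and $-\lambda_j$ form a general pair of points of the closed orbit in $\PP(V_j)$. The line joining them is an $\SL_2$-orbit. Hence the closed orbit is a linear subspace, and so it is $\PP(V_j)$.

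The fixed space of a unipotent group as in the statement is a sum of some of the $V_j$. Its orthogonal complement is the sum of the others. This complement is stable and has no nonzero fixed vector, so it is zero.
\end{proof}

\section{Action of the normalizer on the first cohomology of a spherical subgroup}\label{s:H1}

\begin{subsec}\label{ss:position}
In this section $H$ is a connected spherical subgroup and $N=\sN_G(H)^\circ$. An $H$-module $V$ is \emph{admissible} if $G\times^HV$ is spherical. For $H$ in general position, this means that $V$ is a spherical $L_H$-module.

Conjugating further by $U$, we may assume that $T_N=(N\cap T)^\circ$ is a maximal torus of $B_N$. Then $T_H=(H\cap T)^\circ$ is a maximal torus of $B_H$, and $N=T_NH$. The rational characters of $T$ vanishing on $T_H$ form the space $\sX(H)_\Q$, and those vanishing on $T_N$ form $\Q\Sigma(H)$.

For $\alpha\in S$ put $H_\alpha=(H\cap P_\alpha)^\circ$. The group $H'$ generated by $B_H$ and all $H_\alpha$ is $H$. Indeed, $H_\alpha B$ is dense in $P_\alpha$, so the closure of $H'B$ is stable under right multiplication by all $P_\alpha$. Thus $H'B$ is dense in $G$, and $\dim H'=\dim G/B+\dim B_H=\dim H$.

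We say that a torus acts \emph{independently} on a vector space if its weights, counted with multiplicities, are linearly independent. Its image is then the group of all diagonal matrices in some basis.
\end{subsec}

\begin{proposition}\label{p:char}
Let $\chi_1,\dots,\chi_m$ be characters of $H$ that are linearly independent on $T_H$. Let $N$ act on $W=\bigoplus_iH^1(H,\chi_i)$ by $(zc)(h)=c(z^{-1}hz)$. Then $T_N$ acts independently. More precisely, $W$ is a sum of lines $W_\alpha$, indexed by a subset $J\subset S$, such that:
\begin{enumerate}
\item[\rm(i)] the weight of $W_\alpha$ is $r_\alpha\alpha|_{T_N}$ with $r_\alpha\in\Q_{>0}$, and $r_\alpha\alpha=-\chi_i$ on $T_H$ for some $i$;
\item[\rm(ii)] $W_\alpha$ restricts nontrivially to $H_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: one coordinate for each simple root.}
Every class in $H^1(H,\chi_i)$ has a unique cocycle $c$ vanishing on $T_H$. A connected reductive group has no first cohomology with values in a character. So $c$ vanishes on every connected reductive subgroup containing $T_H$, in particular on $L_H$.

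Let $J$ be the set of $\alpha$ such that one of these cocycles $c$ is nonzero on $H_\alpha$. Such an $\alpha$ is white, so the image of $H_\alpha$ under $P_\alpha\to\PGL_2$ is a proper subgroup, and $H_\alpha$ is solvable. The cocycle $c$ is nonzero on $R_uH_\alpha$, since otherwise it would factor through a torus. As $B_H$ has codimension one in $H_\alpha$, we get $H_\alpha=T_H\cdot R_uH_\alpha$. Moreover, $c|_{H_\alpha}$ is determined by a $T_H$-equivariant homomorphism
\[R_uH_\alpha/R_uB_H\simeq\G_a\longrightarrow k_{\chi_i}.\]
Since $\chi_i$ is nontrivial on $T_H$, these homomorphisms form a line, and $T_H$ acts nontrivially on $\G_a$. The image of this $\G_a$ in $\PGL_2$ is therefore $T$-stable. It does not lie in the image of $B$, so it is $U_{-\alpha}$. Thus our line has $T_N$-weight $r_\alpha\alpha$ as in (i), and $\alpha$ determines $i$.

By \ref{ss:position}, $W$ embeds into the sum of these lines and projects onto each of them. It remains to show that $J$ is linearly independent modulo $\Q\Sigma(H)$.

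\emph{Step 2: supports.}
By (i), no nonzero nonnegative combination of $J$ lies in $\sX(H)_\Q$. The group $H'=(\bigcap\ker\chi_i)^\circ$ is spherical, has the same $\Sigma$ and $S^p$ as $H$ by (K2), and $J\subset\sX(H')_\Q$. In particular, a root in $J$ has no black neighbor.

Call $\alpha\in J$ \emph{covered} if $\alpha\in|\sigma|$ for some $\sigma\in\Sigma(H)$. Then $|\sigma|\ne\{\alpha\}$, and $|\sigma|$ is connected by (K5a) for $H'$. Suppose that $|\sigma|$ has type $\mathsf A_2$, and put $I=S^p\cup|\sigma|$. Since $\alpha\notin\sX(H)_\Q$, we have $\Sigma(H)\cap\Q I=\{\sigma\}$. By (K3), (K4), and (K5c), the group $(H\cap P_I)^\circ$ is reductive. It contains $H_\alpha$, contradicting $\alpha\in J$. By (K5b), therefore, $|\sigma|$ contains a multiple edge.

We claim that a connected component of $S$ contains at most one covered root. Suppose first that both ends of its multiple edge are white. By (K5b) any support as above consists of these two ends. They cannot both lie in $J$, because $\sigma\in\sX(H)_\Q$. Suppose next that one end is black. Then (K5b) determines $\alpha$: it is the second white vertex on the chain leading away from the multiple edge. (In type $\mathsf F_4$ the other end is white, and the chain starts there.)

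\emph{Step 3: relations.}
Let $\sum_Ja_\alpha\alpha=\sum b_\sigma\sigma$ with some $a_\alpha\ne0$. All $\alpha$ with $a_\alpha\ne0$ are covered. Fix one of them and project the relation to its component $S'$:
\[\xi:=a_\alpha\alpha-\sum_{|\sigma|\subset S'}b_\sigma\sigma=\sum b'_\beta\,\beta .\]
Here each $\beta\in S'$ belongs to the support $\{\beta,\beta'\}$ of a spherical root with $\beta'\notin S'$. We have $\xi\in\sX(H')_\Q$ and $\langle\xi,\beta'^\vee\rangle=0$, so $\langle\xi,\beta^\vee\rangle=0$ by (K5a). Hence $\xi$ is orthogonal to itself, and $\xi=0$. This gives $\alpha\in\sX(H)_\Q$, a contradiction.
\end{proof}

Put $M=H/R_uH$, and let $C$ be a maximal torus of the radical of $N$. Then $N=CH$, and $C$ acts trivially on $M$. So for a simple $H$-module $V$ the formula $(zc)(h)=c(z^{-1}hz)$ defines an action of $C$ on $H^1(H,V)$.

\begin{theorem}\label{t:H1}
Let $V_1,\dots,V_m$ be simple $H$-modules whose direct sum is admissible. Suppose that $p\ne2$ or $m=1$. Then $C\times\G_m^m$ acts independently on $\bigoplus_iH^1(H,V_i)$, where $\G_m^m$ acts by scalars on the summands.
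\end{theorem}

\begin{proof}
\emph{Step 1: reduction to characters.}
Let $\ell_i\in V_i^*$ be highest weight vectors for one Borel subgroup of $H$. Let $H^\flat$ be the parabolic subgroup of $H$ stabilizing all lines $k\ell_i$, and let $\chi_i$ be its character on $V_i/\ker\ell_i$. The variety $G\times^{H^\flat}\prod k^\times\ell_i$ injects into $G\times^H\bigoplus V_i^*$, which has finitely many $B$-orbits by Lemma \ref{l:deg} and (K1). So $H^\flat$ is spherical, and Proposition \ref{p:char} applies to $H^\flat$ and the $\chi_i$.

Put $N^\flat=\sN_G(H^\flat)^\circ$. By Blanchard's lemma \cite[Proposition 4.2.1]{BSU}, the action of $N^\flat/H^\flat$ descends along $G/H^\flat\to G/H$. Hence $N^\flat\subset N$, and $N^\flat=CH^\flat$. The group $H^\flat$ acts on each $H^1(H^\flat,\chi_i)$ by scalars. Therefore $C\times\G_m^m$ acts independently on $W=\bigoplus H^1(H^\flat,\chi_i)$.

Consider the equivariant map
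\[H^1(H,V_i)\to H^1(H^\flat,\chi_i),\qquad c\mapsto\ell_i\circ c .\]
If $c$ lies in the kernel, then $\ell_i$ vanishes on the $H$-stable set $c(R_uH)$, so $c(R_uH)=0$. Thus the kernel lies in $H^1(M,V_i)$, and we are done if these groups vanish.

\emph{Step 2: the remaining case.}
By Lemma \ref{l:weights}(iii), now $p=2$, $m=1$, the module $V=V_1$ is self-dual, and $H^1(M,V)$ is a line. The torus $C$ acts trivially on this line. Drop the index $1$, and let $\bigoplus_{\alpha\in J'}W_\alpha$ be the image of $H^1(H,V)$. It suffices to show that $C$ alone acts independently on this image.

We place both $H^\flat$ and $H$ as in \ref{ss:position}, with $T_{N^\flat}\subset T_N$. Put $I=S^p(H)\supset S^p(H^\flat)$. Since $H^1(M,V)\ne0$, the center of $M$ acts trivially on $V$. So $V$ extends to a self-dual $N$-module on which $C$ acts trivially, and $\chi$ extends to $N^\flat$. Adding $\chi$ to the weight of $N^\flat$ on $W_\alpha$ gives a character trivial on $H^\flat$ with the same restriction to $C$. Hence we must show that the $r_\alpha\alpha+\chi$, $\alpha\in J'$, are independent on $T_{N^\flat}$. By Lemma \ref{l:selfdual} for $L_N$, the character $\chi$ agrees on $T_{N^\flat}$ with an element of $\Q I$. So it is enough to prove:
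\[\text{no }\alpha\in J'\text{ lies in }I\text{ or in the support of some }\sigma\in\Sigma(H^\flat).\]

Decompose $V$ under $L_H$ by Lemma \ref{l:selfdual}. The highest weights $\lambda_j$ are multiples of dominant roots $\beta_j$ of distinct simple factors. By the same lemma $H$ is transitive on $\PP(V^*)$, so $k\ell$ lies in the open $B_H$-orbit of $\PP(V^*)$. This orbit contains the sum of lowest weight vectors of the simple summands. Hence $T_{H^\flat}$ is the largest subtorus of $T_H$ on which all $\lambda_j$ agree, and there they equal $\chi$. Put
\[\varepsilon=\sum_j\beta_j^\vee/\langle\lambda_j,\beta_j^\vee\rangle .\]
This is a rational cocharacter of $T_{H^\flat}$ with $\langle\chi,\varepsilon\rangle=1$. It is nonnegative on $I$. It is nonpositive on $S\smallsetminus I$, being a nonnegative combination of the coroots of $I$. For $\alpha\in J'$, Proposition \ref{p:char}(i) gives $\langle\alpha,\varepsilon\rangle<0$, so $\alpha\notin I$.

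Suppose that $\alpha\in|\sigma|$ with $\sigma\in\Sigma(H^\flat)$. As $\langle\sigma,\varepsilon\rangle=0$, some $\beta\in|\sigma|$ has $\langle\beta,\varepsilon\rangle>0$. Then $\beta\in I$ and $\langle\lambda_j,\beta^\vee\rangle>0$ for some $j$. If $\beta$ were black for $H^\flat$, we would have $\langle\lambda_j,\beta^\vee\rangle=\langle\chi,\beta^\vee\rangle=0$. So $\alpha$ and $\beta$ are the two white vertices of $|\sigma|$, and $|\sigma|\subset I':=I\cup\{\alpha\}$. Put $K=(H\cap P_{I'})^\circ$. The set $\Sigma(H)\cap\Q I'$ is orthogonal to $I$, so it has at most one element.

If it is empty, then $R_uQ\subset H[I']\subset Q$ for a parabolic subgroup $Q\subset L_{I'}$ of the type opposite to $I$, by (K2) and (K4). The group $R_uK$ maps onto $R_uQ$. It acts trivially on $V$ by Lemma \ref{l:selfdual}, so it lies in $H^\flat$. Thus $R_uQ\subset H^\flat[I']\subset Q$, and (K4) gives $\sigma\in\Q I$, a contradiction.

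If it is not empty, then $K$ is reductive by (K5c). Decompose $V$ under $K$ by Lemma \ref{l:selfdual}, and write $\ell=\sum\ell'_j$ accordingly. The stabilizer $K_j\subset K$ of the line $k\ell'_j$ is parabolic. It contains $(K\cap H^\flat)^\circ$, and its character $\chi'_j$ on $V/\ker\ell'_j$ restricts to $\chi$. The $K$-module induced from $\chi'_j$ is nonzero, so $H^1(K_j,\chi'_j)=0$ by \cite[II.4.5, II.4.13]{J}. Hence for every cocycle $c\colon H\to V$ the cocycle $\ell\circ c=\sum\ell'_j\circ c$ is a coboundary on $(K\cap H^\flat)^\circ\supset H^\flat_\alpha$. This contradicts Proposition \ref{p:char}(ii).
\end{proof}

\section{Disconnected and non-reduced spherical subgroups}\label{s:schemes}

\begin{subsec}
In this section $p\ne2$. For a spherical subgroup scheme $H$, let $\partial_H$ be the pull-back to $G$ of the sum of the colors of $G/H$. A fixed multiple of this divisor, depending only on $G$, has an equation invariant under the radical of $G$. The equation is unique up to a scalar and is an eigenfunction of $B\times H^\circ$. Denote its weight by $(\omega_H,\psi_H)$. Since $B\times H^\circ$ has a dense orbit in $G$, this weight determines $\partial_H$. Note that $\omega_H$ depends only on the conjugacy class of $H$, and $\psi_H$ does not depend on $B$.
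\end{subsec}

\begin{proposition}\label{p:determined}
A spherical subgroup scheme satisfying $(*)$ is determined, among such subgroup schemes, by $H^\circ$, $\sX(H)$, $\omega_H$, and $\psi_H$.
\end{proposition}

\begin{subsec}\label{ss:contraction}
We need some preparation. Let $H$ be in general position. Put $U_H=H\cap U$, and let $D_H$ be the image of $H\cap B$ in $T$; both are group schemes. After conjugation by $U$ we may assume that $H\cap B=D_H\ltimes U_H$; see \cite[IV, \S2, 3.5]{DG}.

Let $\lambda$ be a regular dominant cocharacter, and let $H'$ be the flat limit of $\lambda(t)H\lambda(t)^{-1}$ as $t\to0$. Then $H'\supset U^-$. Indeed, let $u\in U^-$. The map $H\to B\backslash G$ is flat. So, over a finite extension of $k[[t]]$, the curve $B\lambda(t)^{-1}u\lambda(t)$ lifts to a curve $h=b\cdot\lambda(t)^{-1}u\lambda(t)$ in $H$ with $b\in B$ and $b(0)=1$. Then $\lambda(t)h\lambda(t)^{-1}$ tends to $u$.

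Every member of the family is thus flat over $B\backslash G$. By the fiberwise criterion, the intersections with $B$ form a flat family. Hence $H'\cap B=D_H\ltimes U_{H'}$, and $k[U_{H'}]$ is the graded Hopf algebra associated with the filtration of $k[U_H]$ by $\lambda$-degree. After finitely many such contractions we reach a group scheme normalized by $T$.

For $\alpha\in S$, let $x_\alpha\colon U\to\G_a$ be the coordinate homomorphism. Write $U_{\beta,q}$ for the Frobenius kernel of order $q$ in $U_\beta$. A matrix computation in $\SL_2$ shows that
\begin{equation}\label{e:mu}
\text{a subgroup scheme containing $U_{-\beta}$ and $U_{\beta,q}$ contains $\beta^\vee(\mu_q)$.}
\end{equation}
\end{subsec}

\begin{lemma}\label{l:UH}
\begin{enumerate}
\item[\rm(i)] The group scheme $U_H$ is connected.
\item[\rm(ii)] If $p\ge5$, every homomorphism $U_H\to\G_a$ is a linear combination of the $x_\alpha^q$.
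\item[\rm(iii)] If $p\ge5$, the functions $x_\alpha^q$ that are nonzero on $U_H$ have distinct $D_H$-weights.
\end{enumerate}
\end{lemma}

\begin{proof}
If $U_H$ is disconnected, its component group maps onto $\Z/p\subset\G_a$. So for (i) it suffices to show that no nonzero homomorphism $U_H\to\G_a$ is invariant under the scheme-theoretic identity component of $D_H$. This assertion and (ii) pass from $H'$ to $H$: the leading form of a homomorphism is a homomorphism on $U_{H'}$, and for (ii) one argues by induction on the degree.

So assume that $H$ contains $U^-$ and is normalized by $T$. Then $TH$ is a parabolic subgroup scheme. By Wenzel \cite{Wen}, $U_H=\prod_{\beta>0}U_{\beta,q_\beta}$ with $q_\beta\le\infty$, and for $p\ge5$ the number $q_\beta$ is the minimum of the $q_\alpha$ over the support of $\beta$.

It suffices to treat a homomorphism $f\ne0$ that is a $T$-eigenvector. It is nonzero on exactly one factor $U_{\beta,q_\beta}$, where it is a monomial of degree $q<q_\beta$. By \eqref{e:mu}, $D_H$ contains $\beta^\vee(\mu_{pq})$, and $\mu_{pq}$ acts on $f$ by the nontrivial character $\pm2q$. This proves (i). If $p\ge5$ and $\beta$ is a sum of two positive roots, then both are at least as thick as $\beta$ in $U_H$, and the structure constant is nonzero. Applying $f$ to the commutator formula gives $f=0$. So $\beta$ is simple, which proves (ii).

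For (iii), let $x_\alpha^q\ne0$ on $U_H$. By (i), the image of $H\cap P_\alpha$ in $L_{\{\alpha\}}$ contains $U_{\alpha,pq}$. Contracting this image and using \eqref{e:mu}, we get $\alpha^\vee(\mu_{pq})\subset D_H$. If $x_\beta^{q'}$ is another such function with the same weight, then
\[pq\mid\langle q\alpha-q'\beta,\alpha^\vee\rangle,\qquad pq'\mid\langle q\alpha-q'\beta,\beta^\vee\rangle .\]
If $q\ne q'$, this gives $p\mid2$. If $q=q'$ and $\alpha\ne\beta$, then $p$ divides $2-\langle\beta,\alpha^\vee\rangle$ and $2-\langle\alpha,\beta^\vee\rangle$, one of which is $2$ or $3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:determined}]
We may assume that $H$ is in general position. First consider smooth groups. Apply Lemma \ref{l:UH}(i) to the normalizer of $H^\circ$. Together with (K2), it shows that $\kappa$ is injective on $\sN_G(H^\circ)(k)/H^\circ(k)$. It identifies $H/H^\circ$ with the annihilator of $\sX(H)$. This settles the case $p=3$.

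Now let $p\ge5$. On $BH=BH^\circ$ consider the functions $bh\mapsto\chi(b)$, $\chi\in\sX(H)$. Let $\Hbar\supset H$ be the scheme-theoretic stabilizer, for right translation, of $\partial_H$ and of all these functions. It is determined by the given data, and we show that $\Hbar=H$. We have $\Hbar\subset BH$ and $D_\Hbar=D_H$, so it suffices to prove that $U_\Hbar=U_H$.

Suppose not. Since $U_\Hbar$ is nilpotent, $U_H$ lies in a proper normal subgroup scheme of it. So some nonzero homomorphism $U_\Hbar\to\G_a$ vanishes on $U_H$, and we may take it to be a $D_H$-eigenvector. By Lemma \ref{l:UH} for $\Hbar$, it is a multiple of a power of one $x_\alpha$. Let $H_1\subset\Hbar_1$ be the images of $H\cap P_\alpha\subset\Hbar\cap P_\alpha$ in $\PGL_2$. Then for some $q$
\[U_{H_1}=U_{\alpha,q},\qquad U_{\Hbar_1}\supset U_{\alpha,pq}.\]

The kernel of $P_\alpha\to\PGL_2$ is smooth. Hence the map from the open set $P_\alpha H/H$ to $\PGL_2/H_1$ is smooth, and $\partial_H|_{P_\alpha}$ is the pull-back of $\partial_{H_1}$. So $\Hbar_1$ preserves $\partial_{H_1}$. The group $U_{\alpha,q}$ and its conjugate by a $k$-point of $H_1$ outside $B$ generate the Frobenius kernel of $\PGL_2$ of order $q^3$. Dividing by this kernel, we may assume that $q=1$.

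The divisor $\partial_{H_1}$ comes from a divisor $E$ on $B\backslash\PGL_2=\PP^1$. Since the sum of the colors is reduced, $E$ is the smallest $H_1$-stable subscheme whose support is the complement of the open $H_1$-orbit. Now $\Lie H_1$ is a nonzero proper subalgebra of $\mathfrak{sl}_2$, so it lies in a Borel subalgebra. Its zero scheme on $\PP^1$ is therefore nonempty, $H_1$-stable, and of degree $\le2$. Hence $E$ has a point of multiplicity $1$ or $2$. The vector field spanning $\Lie U_\alpha\subset\Lie\Hbar_1$ does not vanish at this point, so it does not preserve $E$. This is a contradiction.
\end{proof}

\section{Descent to the prime field}\label{s:prime}

By a \emph{maximal subgroup} we mean a maximal proper connected subgroup.

\begin{lemma}\label{l:max}
Let $\Htil\subset G$ be a connected subgroup, $R=R_u\Htil$, and let $H\subset\Htil$ be a maximal subgroup that is spherical in $G$ and does not contain $R$. There are an admissible simple $\Htil$-module $V$ and a cocycle $c\colon\Htil\to V$ such that $c(R)=V$ and $H=c^{-1}(0)^\circ$. The pair $(V,c)$ is unique up to isomorphism and Frobenius twists.
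\end{lemma}

\begin{proof}
The variety $X=\Htil/H$ is homogeneous under $R$, hence affine. A simple submodule $V^*$ of $k[X]/k$ defines a nonconstant equivariant map $X\to V_c$ taking the base point to $0$. The group $c(R)$ is a nonzero connected $\Htil$-stable subgroup of $V$. Its Lie algebra is a submodule, so $c(R)=V$. Maximality gives $H=c^{-1}(0)^\circ$. The variety $G\times^\Htil V_c$ is spherical, so $V$ is admissible by Lemma \ref{l:deg}; in particular it is nontrivial.

The map $c$ induces an equivariant isogeny $R/(R\cap H)^\circ\to V$. In the source, the connected fixed group of a maximal unipotent subgroup of $\Htil$ is a copy of $\G_a$. It is mapped onto the highest weight line of $V$ by a monomial of $p$-power degree. Given a second pair $(V',c')$, after Frobenius twists and scaling we may therefore assume that $V'=V$ and that $c'=c$ on this $\G_a$. Then $c-c'$ vanishes on a connected group larger than $H$, so $c=c'$.
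\end{proof}

Call a connected subgroup \emph{split} if it is defined over $\Fp$ and has an $\Fp$-split maximal torus.

\begin{proposition}\label{p:split}
Every connected spherical subgroup $H$ of $G$ is conjugate to a split subgroup.
\end{proposition}

\begin{proof}
Suppose first that $H$ is reductive. It is cut out by characters in its product with the radical of $G$, so we may assume that $G$ is semisimple. By Knop and R\"ohrle \cite{KR1}, \cite[Theorem 1.1]{KR2}, the pair $(G,H)$ is then, up to isogeny and the choice of the central torus of $H$, a product of trivial pairs and pairs from their tables. Every subgroup in these tables has a split representative: they are built from subsystem subgroups, representations of split groups, fixed groups of involutions preserving $(T,B)$, and diagonal embeddings. Up to an inner automorphism, every isogeny between split groups is defined over $\Fp$. This proves the assertion for reductive $H$.

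In general we use induction on $\dim G/H$. Let $H\ne G$ be a maximal subgroup of a connected group $\Htil\subset G$, which we may assume to be split. If $H\supset R=R_u\Htil$, then $H/R$ is spherical in the split reductive group $\Htil/R$. It is parabolic or reductive by \cite{BT}, and we are done.

Otherwise take $(V,c)$ as in Lemma \ref{l:max}. The module $V$ is defined over $\Fp$. Choose the torus $C$ of Theorem \ref{t:H1} for $\Htil$ over $\Fp$. It is split, because $\Htil$ is split and $\kappa$ maps $\sN_G(\Htil)^\circ/\Htil$ with finite kernel to a split torus. By Theorem \ref{t:H1}, $H^1(\Htil,V)$ has a basis of $\Fp$-rational weight vectors, and $C\times\G_m$ moves the class of $c$ to a class with coordinates $0$ and $1$. Represent this class by a cocycle $c'$ over $\Fp$. As $\Htil$ is transitive on $V_{c'}$, the group $H$ is conjugate to $c'^{-1}(0)^\circ$. The latter is defined over $\Fp$ and maps onto $\Htil/R$ with unipotent kernel, so it is split.
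\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prime}]
We may assume that $H^\circ$ is split. Let $\varphi$ be the semilinear automorphism of $G$ given by $x\mapsto x^p$ on $k$. We show that $\varphi(H)=H$. The automorphism $\varphi$ fixes all characters of $B$ and of $H^\circ$, so for $p\ne2$ this follows from Proposition \ref{p:determined}.

Let $p=2$, so that $H$ is smooth. Here we write $A$ and $A_u$ for the groups of $k$-points attached to $H^\circ$ in \ref{ss:inv}. Thus $A_u$ is a finite $2$-group. Put $M=H^\circ/R_uH^\circ$. We claim that $A_u\to\mathrm{Out}(M)$ is injective.

An element of the kernel has a representative $n$ centralizing a maximal torus $T'$ of $H^\circ$. The centralizer of $T'$ in $H^\circ$ is $T'\times U'$ with $U'$ unipotent. It is spherical in $Z_G(T')$ by (K1), so $U'$ is a maximal unipotent subgroup of $Z_G(T')$. Since $n$ normalizes $U'$, it is semisimple modulo $U'$. Its image in $A_u$ is therefore trivial, which proves the claim.

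As $M$ is split, it follows that $\varphi$ acts trivially on $A_u$. So for $a\in A$ the element $a^{-1}\varphi(a)$ lies in the centralizer $A'$ of $A_u$. But $\kappa(a^{-1}\varphi(a))=\kappa(a)^{p-1}=\kappa(a)$, whence $A=A'A_u$. The group $A'$ is a central extension of the $2$-divisible group $\kappa(A)$ by a finite $2$-group, so it is commutative. Thus $A=A_s\times A_u$, where $A_s\simeq\kappa(A)$ and $\varphi$ acts on $A_s$ by squaring. By the Jordan decomposition every closed subgroup of $A$ is $\varphi$-stable, in particular $H/H^\circ$.
\end{proof}

\section{Equivariant models for quasi-split groups}\label{s:qs}

In this section $G_0$ is quasi-split. We may assume that it is the twist of the split model by $\gamma\mapsto\theta_\gamma$.

\begin{lemma}\label{l:point}
Let $X$ be a spherical homogeneous $G_0$-variety over $k_0$ with open $B$-orbit $X^0$. Then $\sT=X^0/U$ is a torsor under the $k_0$-torus whose character group is the weight lattice of $X$, and $X(k_0)\ne\varnothing$ if and only if $\sT(k_0)\ne\varnothing$.
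\end{lemma}

\begin{proof}
The first assertion is clear. For finite $k_0$ both sets are nonempty by Lang's theorem. For infinite $k_0$ the group $G_0(k_0)$ is dense in $G$, so a point of $X$ yields a point of $X^0$ and of $\sT$. Conversely, the fiber over a point of $\sT$ is homogeneous under the split unipotent group $U$. It has a point by Rosenlicht's theorem \cite[15.11]{Bor}.
\end{proof}

\begin{lemma}\label{l:several}
Let $H\subset\Htil$ be connected spherical subgroups with $HR=\Htil$, where $R=R_u\Htil$. Let $H_1,\dots,H_m$ be distinct maximal subgroups of $\Htil$ containing $H$, with pairs $(V_i,c_i)$ as in Lemma \ref{l:max}. Then $(c_i)\colon R\to\bigoplus V_i$ is surjective. In particular, $m\le\dim R$.
\end{lemma}

\begin{proof}
Assume this for $m-1$. Then $\bigoplus_{i<m}V_i^*$ is admissible by Lemma \ref{l:deg}, so the highest weights of $V_1,\dots,V_{m-1}$ are linearly independent. Let $R'$ be the connected kernel of $(c_i)_{i<m}$ on $R$. If $c_m(R')=V_m$, we are done; otherwise $c_m(R')=0$.

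The group $R/R'$ is generated by stable subgroups $R_i$ isogenous to the $V_i$, $i<m$. On $R_i$ the map $c_m$ is zero or an isogeny. In the second case $V_i$ and $V_m$ have proportional highest weights, as in the proof of Lemma \ref{l:max}. So this happens for exactly one $i$. Then $H_i=H\cdot(\ker c_i|_R)^\circ\subset H_m$, a contradiction.
\end{proof}

\begin{subsec}\label{ss:decor}
Suppose for the moment that $k_0$ is perfect and $k=k_s$. Let $E$ be a finite $\Gamma$-set. A \emph{marked subgroup} is a connected spherical subgroup $H$ with a family $\psi=(\psi_e)_{e\in E}$ of characters of $H$. The group $\Gamma$ acts on marked subgroups through $G_0$ and $E$. By Galois descent, a $\Gamma$-stable conjugacy class is the set of $k$-points of a homogeneous $G_0$-variety with smooth stabilizers; compare \cite[Sections 4 and 5]{Bo}.
\end{subsec}

\begin{proposition}\label{p:marked}
In the setting of \ref{ss:decor}, let $p\ne2$. Then every $\Gamma$-stable conjugacy class $X$ of marked subgroups contains a $\Gamma$-fixed element.
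\end{proposition}

\begin{proof}
By Lang's theorem we may assume that $k_0$ is infinite. Let $(H,\psi)\in X$. We use induction on $\dim G$.

\emph{Step 1: $H$ reductive; reduction to indecomposable pairs.}
Put $K=\sN_G(H)^\circ$ and take $H$ in general position. Let $\Psi$ be the set of characters of $K$ whose restrictions to $H$ lie in the group generated by the $\psi_e$. The stabilizer of $(H,\psi)$ is the subgroup of $\sN_G(K)$ fixing $\Psi$ pointwise. Indeed, modulo $H$ an element $n$ of the stabilizer lies in $B$. For $\chi\in\Psi$, the character $n\chi-\chi$ is then trivial on $H$ and on $B_K$, and $K=B_KH$. The converse holds because $K/H$ is a torus.

Write the image of $K$ in the adjoint group as $\prod K_f\subset\prod G_f$, with each pair trivial or indecomposable. By the description above, the stabilizer is a product modulo the center. So $X=\prod G_f/N'_f$, where $N'_f$ is the subgroup of the reduced normalizer $N_f$ of $K_f$ fixing some set of characters of $K_f$. The group $\Gamma$ permutes the factors. Replacing $\Gamma$ by the stabilizer of a factor, we may assume that there is only one, and we drop the index $f$. If $G_0$ is split, Lemma \ref{l:point} and Hilbert's Theorem 90 give a point of $X$. So suppose that it is not split.

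By \cite{KR1}, \cite{KR2}, an isogeny $\prod F^{a_i}$ takes $K$ to an entry of the tables, up to an automorphism of $G$. Here $F^{a_i}$ is a power of the Frobenius isogeny of the $i$-th simple factor, or of the special isogeny for $\mathsf G_2$ when $p=3$. In these entries the factors of $G$ are linked by simple factors of $K$, and each simple factor of $K$ maps to each factor of $G$ trivially or with central kernel. Hence the $a_i$ are unique once $\min a_i=0$, and so they are $\Gamma$-invariant. The isogeny is thus defined over $k_0$, and it is bijective on points. We may therefore assume that $K$ is an entry of the tables. Note that $K=N^\circ$.

\emph{Step 2: symmetric pairs.}
Let $K=(G^\iota)^\circ$ for an involution $\iota$. Then $N=G^\iota$ by \cite[Lemma 8.1]{R}. In a suitable position, $\sX(N)=(1-\iota)\Z S$ has a basis consisting of the distinct nonzero vectors $\alpha-\iota\alpha$, $\alpha\in S$; see \cite[Section 1]{DS}. They are the primitive generators of the cone $\sX(N)_\Q\cap\Q_{\ge0}S$.

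Suppose that $N'\ne N$. The character group of $K$ has rank $\le1$, so $[N:N']=2$. The nontrivial element of $N/N'$ moves a character of $K$, so it moves a color of $G/N'$. A simple root $\alpha$ moving this color has type $(a)$ for $G/N'$ and type $(2a)$ for $G/N$. By \cite[Proposition 2.3 and Corollary 2.4]{K4}, it lies in $\sX(N')[1/p]$ but not in $\sX(N)[1/p]$. So $2\alpha$ belongs to the above basis, and replacing it by $\alpha$ gives a basis of $\sX(N')$.

In both cases the primitive generators of the cone form a basis of $\sX(N')$, and $\Gamma$ permutes them. The torus of Lemma \ref{l:point} is quasi-trivial, so $X(k_0)\ne\varnothing$.

\emph{Step 3: the other pairs.}
Let $\Delta$ be the group of diagram automorphisms preserving the class of $K$. We list the non-symmetric entries with $K=N^\circ$ and $\Delta\ne1$. For each we give a $k_0$-form of the pair in which $G$ is quasi-split with a prescribed action $\Gamma\to\Delta$. In (a)--(e) we have $|\Delta|=2$, and the action is given by a quadratic extension $k_0(\sqrt d)$. Unitary groups refer to this extension and are quasi-split.
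\begin{enumerate}
\item[(a)] $\G_m\Sp_{2n}\subset\SL_{2n+1}$. Take $\mathrm U_1\Sp_{2n}\subset\mathrm U_{2n}\subset\SU_{2n+1}$.
\item[(b)] $\SO_2\times\Spin_7\subset\SO_{10}$. Take the sum of $\langle1,-d\rangle$ and the split spin module.
\item[(c)] $\G_m\SL_n\subset\SL_{n+1}\times\SL_n$, $n\ge3$. Use $\mathrm U_n\subset\SU_{n+1}$.
\item[(d)] $\SO_n\subset\SO_{n+1}\times\SO_n$, $n\ge5$. Add a hyperbolic form to $\langle1\rangle\subset\langle1,-d\rangle$ or to $\langle1,-d\rangle\subset\langle1,-d,d\rangle$.
\item[(e)] $\GL_n\SL_2\Sp_{2m}\subset\SL_{n+2}\times\Sp_{2m+2}$. Split off a hyperbolic hermitian plane; its special unitary group is $\SL_2$.
\item[(f)] $\mathsf G_2\subset\SO_8$, and $\SL_2\times\prod\Sp_{2n_i}\subset\prod\Sp_{2n_i+2}$ with two or three factors. Here $K$ has a $\Delta$-stable representative over $\Fp$.
\item[(g)] $\Sp_{2n}\SL_2\SL_2\Sp_{2n}\subset\Sp_{2n+2}\times\Sp_4\times\Sp_{2n+2}$, with $\Delta$ exchanging the outer factors. For a quadratic extension $k_1/k_0$, use $R_{k_1/k_0}\Sp_{2n+2}$ and $R_{k_1/k_0}\SL_2\subset\Sp_4$.
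\end{enumerate}
In all these cases $N$ fixes the characters of $K$. This is clear from the decomposition of the natural module in (a), (c), (e), and $K$ is semisimple in (d), (f), (g). In (b), the normalizer of $\Spin_7$ in $\mathrm O_8$ is $\Spin_7$, so $N$ cannot invert $\SO_2$. Thus $N'=N$, the set $X$ is the conjugacy class of $K$, and we have found a fixed point.

\emph{Step 4: $H$ not reductive; a canonical chain.}
Borel and Tits \cite{BT} attach to $H$ a canonical parabolic subgroup $Q\ne G$ with $H\subset Q$ and $R_uH\subset R_uQ$. Its class is $\Gamma$-stable, so we may assume that $Q$ is defined over $k_0$. Then $L=Q/R_uQ$ is quasi-split, and the image $K$ of $H$ in $L$ is reductive. Define
\[HR_uQ=H_0\supset H_1\supset\dots\supset H_n=H\]
as follows: $E_j$ is the set of maximal subgroups of $H_j$ containing $H$, and $H_{j+1}$ is the reduced identity component of their intersection. The sets $E_j$ are finite by Lemma \ref{l:several}. For $e\in E_j$, a high Frobenius twist of the module in Lemma \ref{l:max} is a $K$-module. Let $(V_e,c_e)$ be the least twist with this property. Put $E'=\bigsqcup E_j$.

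By Lemma \ref{l:several}, $H_j/H_{j+1}$ maps onto $\prod_{e\in E_j}(V_e)_{c_e}$. Descending induction on $j$ and Lemma \ref{l:deg} show that the sum of the $V_e$, $e\in E_j\sqcup\dots\sqcup E_{n-1}$, is admissible for $H_j$. In particular, $\bigoplus_{E'}V_e$ is admissible for $H_0$.

For $\gamma\in\Gamma$ choose $g_\gamma\in G$ such that $\tau_\gamma=\mathrm{inn}(g_\gamma)\circ\gamma$ fixes $(H,\psi)$. Then $\tau_\gamma$ preserves $Q$ and the chain, and permutes $E'$. This permutation does not depend on $g_\gamma$. Indeed, take $H$ in general position. Modulo $H$, an element of $\sN_G(H)$ lies in $B$, so it fixes the characters of $B_{H_0}$. Distinct $V_e$ have no $B_{H_0}$-eigenvectors of equal weight, because $\bigoplus V_e^*$ is admissible. So the element acts trivially on $E'$. Thus $E'$ is a $\Gamma$-set.

Let $K^\flat\subset K$ and $\chi_e$, $e\in E'$, be the parabolic subgroup and the characters attached to the $V_e$ in Step 1 of the proof of Theorem \ref{t:H1}. The preimage of $K^\flat$ is spherical in $G$, so $K^\flat$ is spherical in $L$. For large $q$ the characters $q\psi_e$, $e\in E$, factor through $K$. Mark $K^\flat$ with all $\chi_e$ and $q\psi_e$. Its $L$-conjugacy class is $\Gamma$-stable. By induction, after conjugating $H$ in $Q$ we may assume that this marked subgroup is $\Gamma$-fixed.

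Since $L/K$ is affine and $k[L]^K=k[L]^{K^\flat}$, the group $K$ is determined by $K^\flat$. Hence $K$ and $H_0$ are defined over $k_0$. The module $V_e$ is the socle of the module induced from $\chi_e$. So the following holds for $j=0$:
\begin{quote}
$(\mathrm P_j)$ The group $H_j$ is defined over $k_0$; the family of its characters $q\psi_e$ is $\Gamma$-fixed; and $\Gamma$ acts semilinearly and continuously on the $H_j$-module $\bigoplus_{E'}V_e$, taking $V_e$ to $V_{\gamma e}$.
\end{quote}

\emph{Step 5: descending the chain.}
Assume $(\mathrm P_j)$. Conjugating $H$ by $\sN_G(H_j)^\circ$ preserves this property. Consider
\[\PP=\prod_{e\in E_j}\PP\bigl(H^1(H_j,V_e)\bigr).\]
By Theorem \ref{t:H1}, $\sN_G(H_j)^\circ$ acts on $\PP$ through the product of the full diagonal tori. So the orbit $O$ of the point $([c_e])$ is open in a product of coordinate subspaces. By the uniqueness in Lemma \ref{l:max}, $\tau_\gamma$ preserves $O$.

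By $(\mathrm P_j)$, the element $g_\gamma$ normalizes $H_j$ and fixes the isomorphism class of each $V_e$. So it acts on each factor of $\PP$. By (K2) it commutes with the diagonal torus, hence is diagonal and preserves $O$. Therefore $O$ is $\Gamma$-stable. Its closure is a product of Weil restrictions of projective spaces, so $O$ has a $k_0$-point.

Represent this point by a $\Gamma$-fixed family of cocycles $(c'_e)$. By Lemma \ref{l:several}, $H_j$ is transitive on $\prod(V_e)_{c'_e}$. Hence $H_{j+1}$ is conjugate under $\sN_G(H_j)^\circ$ to the reduced identity component of the stabilizer of $0$, which is defined over $k_0$. After this conjugation $(\mathrm P_{j+1})$ holds. Finally, $(\mathrm P_n)$ says that $(H,\psi)$ is $\Gamma$-fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:qs}]
By Theorem \ref{t:prime} we may assume that $H$ is defined over $\Fp$, and then that $k$ is algebraic over $k_0$. The $\Fp$-variety $X=G/\sN_G(H)$ parametrizes the conjugates of $H$. By condition (i) the $\theta_\gamma$ act on $X$, and hence on $\sT=X^0/U$. Twisting gives $k_0$-varieties $X_0$ and $\sT_0$. We must show that $X_0(k_0)\ne\varnothing$, or by Lemma \ref{l:point} that the torsor $\sT_0$ is trivial.

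The variety $\sT$ is a torsor under a split $\Fp$-torus $T'$. Choose $x\in\sT(\Fp)$ and write $\theta_\gamma x=t_\gamma x$. The cocycle $(t_\gamma)$ represents $\sT_0$ and has values in $T'(\Fp)$. So the class of $\sT_0$ is killed by $p-1$. For $p=2$ this finishes the proof.

Let $p\ne2$. Over the perfect closure of $k_0$, the class of $H$ is $\Gamma$-stable, and hence so is the class of the marked subgroup $(H^\circ,\psi_H)$. By Proposition \ref{p:marked}, for some conjugate $H'$ of $H$ this marked subgroup is $\Gamma$-fixed. By Proposition \ref{p:determined}, $H'$ is $\Gamma$-stable. Thus $X_0$ and $\sT_0$ have points over a finite purely inseparable extension of $k_0$. So the class of $\sT_0$ is also killed by a power of $p$, and it is trivial.
\end{proof}

\section{Equivariant models for arbitrary reductive groups}\label{s:general}

\begin{subsec}\label{ss:Tits}
Let $G_{\rm qs}$ be the quasi-split group with the same $*$-action as $G_0$, and let $Z$ be its center. Then $G_0$ is the twist of $G_{\rm qs}$ by a $G_{\rm qs}/Z$-torsor $\mathcal P$, and $Z(G_0)=Z$. Up to a sign, which plays no role here, the Tits class $t(G_0)$ is the coboundary of $\mathcal P$ in $H^2(k_0,Z)$.
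\end{subsec}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:prime} we may assume that $H$ is defined over $\Fp$. A model of $Y$ is smooth, so it has a $k_s$-point $y$. The stabilizer of $y$ is conjugate to $H$, and hence the stabilizer of $\gamma y$ is conjugate to $\theta_\gamma(H)$. So (i) is necessary.

Assume (i). By Theorem \ref{t:qs} there is a model $Y_{\rm qs}=G_{\rm qs}/H_{\rm qs}$. We now write $A$ and $A_u$ for the $k_0$-group schemes attached to it; then $A/A_u=\Abar_0$. Put $\mathcal A=(G_{\rm qs}\times A)/Z$, with $Z$ embedded antidiagonally. This is the group scheme of automorphisms of the pair $(G_{\rm qs},Y_{\rm qs})$ that are inner on $G_{\rm qs}$. A $G_0$-equivariant model of $Y$ defines an $\mathcal A$-torsor lifting $\mathcal P$. Conversely, twisting by such a torsor gives a model; flat descent along a finite field extension is effective because $Y$ is quasi-projective. So a model exists if and only if $\mathcal P$ lifts to $\mathcal A$.

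The central extension
\[1\to\Abar_0\to\mathcal A/A_u\to G_{\rm qs}/Z\to1\]
is the push-out of $G_{\rm qs}$ along $Z\to\Abar_0$. Hence $\mathcal P$ lifts to $\mathcal A/A_u$ if and only if (ii) holds.

It remains to see that every $\mathcal A/A_u$-torsor lifts to $\mathcal A$. Filter $A_u$ by its upper central series. The successive obstructions lie in groups $H^2(k_0,W)$ with $W$ commutative and unipotent. Such a $W$ has a filtration whose quotients embed into $\G_a$ \cite[IV, \S2, 2.5]{DG}, and every quotient of $\G_a$ is $\G_a$ or $0$. Therefore $H^2(k_0,W)=0$.
\end{proof}

Corollary \ref{c:inner} follows, since $Z\to\Abar_0$ is trivial when $H$ contains the center. The center fixes every color, so a spherically closed $H$ contains it.

\begin{example}\label{ex:imperfect}
Let $G=\SL_p\times\SL_p$ and let $H$ be the diagonal. Then $A=\mu_p$, so $A(k)=1$. Let $k_0=\Fp(t)$, let $D$ be a central division algebra of degree $p$ over $k_0$, and put $G_0=\SL_p\times\SL_1(D)$. This is an inner form. The image of its Tits class in $H^2(k_0,\mu_p)=\mathrm{Br}(k_0)[p]$ is $\pm[D]$, so $G/H$ has no $G_0$-equivariant model. The Galois cohomology of $A(k)$ does not detect this obstruction.
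\end{example}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Put $\bb^-=\Lie B^-$. We construct a connected spherical subgroup $H'\subset B^-$ and subspaces $W_c\subset\Lie U$ such that $\hh_c=\bb^-\oplus W_c$ is a restricted subalgebra normalized by $H'$. Let $G(\hh_c)$ be the corresponding subgroup scheme of height one, and put $H_c=H'\cdot G(\hh_c)$. Then $H_c^\circ=H'$ and $\Lie H_c=\hh_c$. Moreover, $H_c$ contains the Frobenius kernel of $T$, and hence the center of $G$. An element conjugating $H_c$ to $H_{c'}$ normalizes $H'$ and takes $\hh_c$ to $\hh_{c'}$.

Let $p=2$ and $G=(\SL_2)^4$. Here $\Lie T$ is central, and $\Lie U=k^4$ is commutative with zero $2$-map. So $\bb^-\oplus W$ is a $U^-$-stable restricted subalgebra for every subspace $W\subset k^4$. Take
\[W_c=\{(x,y,x+y,x+cy)\},\qquad H'=T'U^-,\]
where $T'$ is the diagonal one-dimensional torus. The $k$-points of $\sN_G(H')$ lie in $B^-$, and $T$ acts on $k^4$ by diagonal matrices. A diagonal matrix takes $W_c$ to $W_{c'}$ only if it is scalar and $c=c'$.

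Let $p=3$ and $G=\SL_3$. The two simple roots have the same differential, because $a_1-2a_2+a_3=0$ whenever $a_1+a_2+a_3=0$. Let $W_c$ be spanned by $E_{12}+cE_{23}$, a matrix with cube zero. Then $\hh_c$ is a restricted subalgebra normalized by $T'U^-$, where $T'=\{\mathrm{diag}(t,1,t^{-1})\}$. Take
\[H'=T'\cdot\{u\in U^-\mid u_{21}=u_{32}\}.\]
This group, which occurs in \cite[Section 2]{K4}, is spherical because $T$ has a dense orbit in $B^-/H'$. The $k$-points of its normalizer lie in $T'U^-$, which preserves each $\hh_c$. So again the $H_c$ are pairwise non-conjugate.

If $G/H_c$ has a model for the split group over $\Fp$, then $H_c$ is conjugate to $\varphi(H_c)=H_{c^p}$, with $\varphi$ as in Section \ref{s:prime}. Hence $c\in\Fp$.
\end{proof}

For non-smooth $H$ in characteristic $2$, the criterion is not saved by requiring the class of $H$ to be Galois-stable.

\begin{example}
Let $k_0$ be a perfect field of characteristic $2$ with a non-split Severi--Brauer surface $P$, and let $k=k_s$. Choose two general closed points of degree $3$ on $P$, and let $k_1$ be the resulting \'etale algebra of degree $6$. Put $G_0=R_{k_1/k_0}\SL_2$, a quasi-split group. Evaluating linear forms at the six geometric points gives a subspace $W\subset k^6=\Lie U$ of dimension $3$, well defined up to $T$; this is the Gelfand--MacPherson correspondence. So the class of $H=U^-G(\bb^-\oplus W)$ is Galois-stable.

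Suppose that $G/H$ has a model. Since $\sX(H)=2\,\mathsf X^*(T)$ is a permutation lattice, the model has a point by Lemma \ref{l:point}. The reduced part of its stabilizer is $G_0(k_0)$-conjugate to $U^-$, so we may take $W$ to be defined over $k_0$. The unique isomorphism $P_k\simeq\PP(W^*)$ matching the six points is then Galois-equivariant. So $P$ is split, a contradiction.
\end{example}

\begin{thebibliography}{BMS}

\bibitem[Ak]{Ak} D. Akhiezer, \emph{Satake diagrams and real structures on spherical varieties}, Internat. J. Math. 26 (2015).

\bibitem[ACF]{ACF} D. Akhiezer and S. Cupit-Foutou, \emph{On the canonical real structure on wonderful varieties}, J. Reine Angew. Math. 693 (2014).

\bibitem[Av]{Av} R. Avdeev, \emph{On solvable spherical subgroups of semisimple algebraic groups}, Trans. Moscow Math. Soc. (2011).

\bibitem[Bor]{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

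\bibitem[BT]{BT} A. Borel and J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971).

\bibitem[Bo]{Bo} M. Borovoi, \emph{Equivariant models of spherical varieties}, with an appendix by G. Gagliardi, Transform. Groups 25 (2020); arXiv:1710.02471.

\bibitem[BG]{BG} M. Borovoi and G. Gagliardi, \emph{Existence of equivariant models of spherical varieties and other $G$-varieties}, Int. Math. Res. Not. (2022); arXiv:1810.08960.

\bibitem[BMS]{BMS} M. Brion, M. Maccan, and S. Srimathy, \emph{Complete homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[BSU]{BSU} M. Brion, P. Samuel, and V. Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[DS]{DS} C. De Concini and T. A. Springer, \emph{Compactification of symmetric varieties}, Transform. Groups 4 (1999).

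\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[Hu]{Hu} M. Huruguen, \emph{Toric varieties and spherical embeddings over an arbitrary field}, J. Algebra 342 (2011).

\bibitem[J]{J} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[K1]{K1} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proc. Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.

\bibitem[K2]{K2} F. Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. 295 (1993).

\bibitem[K3]{K3} F. Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995).

\bibitem[K4]{K4} F. Knop, \emph{Localization of spherical varieties}, Algebra Number Theory 8 (2014).

\bibitem[K5]{K5} F. Knop, \emph{Spherical roots of spherical varieties}, Ann. Inst. Fourier 64 (2014).

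\bibitem[KR1]{KR1} F. Knop and G. R\"ohrle, \emph{Spherical subgroups in simple algebraic groups}, Compos. Math. 151 (2015).

\bibitem[KR2]{KR2} F. Knop and G. R\"ohrle, \emph{Spherical subgroups in reductive algebraic groups}, arXiv:2607.03864.

\bibitem[Lo]{Lo} I. Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. 147 (2009).

\bibitem[MT]{MT} M. Maccan and R. Terpereau, \emph{Horospherical subgroups in positive characteristic}, arXiv:2509.15003.

\bibitem[R]{R} R. W. Richardson, \emph{Orbits, invariants, and representations associated to involutions of reductive groups}, Invent. Math. 66 (1982).

\bibitem[Wed]{Wed} T. Wedhorn, \emph{Spherical spaces}, Ann. Inst. Fourier 68 (2018).

\bibitem[Wen]{Wen} C. Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. 337 (1993).

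\end{thebibliography}

\end{document}
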